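\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\R{\mathbb R}\def\F{\mathbb F}\def\K{\mathbb K}
\def\M{\mathbb M}\def\G{\mathbb G}
\def\BB{\mathcal B}\def\FF{\mathcal F}\def\LL{\mathcal L}\def\cS{\mathcal S}
\def\II{\mathscr I}\def\Sym{\mathfrak S}\def\XX{\mathfrak X}
\def\xx{\mathbf x}\def\nn{\mathbf n}
\def\ov{\overline}\def\wt{\widetilde}\def\ve{\varepsilon}

\title{Renner monoids and partial mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which Renner monoids are reflection monoids, for all connected reductive monoids and over all fields, and find their orders. For a fundamental highest weight we also show that, except in type $G_2$, no real reflection monoid mapping onto the Renner monoid is smaller than the one constructed by Everitt and Fountain.
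\end{abstract}

\section*{Introduction}

The symmetric inverse monoid $\II_n$ is the first example in two theories. As the rook monoid it indexes the Bruhat cells of the $n\times n$ matrices, a job done for an arbitrary connected reductive monoid $\M$ by its \emph{Renner monoid} $R_\M$ \cite{Renner86}. As the set of restrictions of permutation matrices to coordinate subspaces, it is a \emph{reflection monoid} in the sense of Everitt and Fountain \cite{EF07,EF10}. The units of $R_\M$ form the Weyl group $W$, and Weyl groups are always reflection groups. When is $R_\M$ a reflection monoid?

For $\M$ with zero, Everitt and Fountain construct a reflection monoid $M(W,\BB)$ and a surjective homomorphism $f:M(W,\BB)\to R_\M$. Their theorem is that $f$ is an isomorphism exactly when the weight cone $\sigma$ of $\M$ is simplicial (\cite[\S4.2]{EF07}, \cite[Theorem 8.1]{EF10}). They also exhibit a Renner monoid, of type $B_2$, that is isomorphic to no real reflection monoid. As the theorem is about one particular map, it leaves two questions unanswered. Can $R_\M$ be a reflection monoid in some other way? If it cannot, is it at least the image of a reflection monoid smaller than $M(W,\BB)$? Later work on the two families, such as \cite{EF13}, has concentrated on presentations, and we know of no further results on either question.

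We answer the first completely in Theorem \ref{classification}. \emph{A Renner monoid is a reflection monoid if and only if every reflection in $W$ moves at most two atoms of its lattice of idempotents.} Here $\M$ need not have a zero. The reflection monoid may have any dimension and any ground field, and its reflections need not correspond to those of $W$. The monoids that occur are products of a Weyl group with an explicit submonoid of $\II_{n_1}\times\cdots\times\II_{n_m}$, and many come from non-simplicial cones: the pairs of $2\times2$ matrices with equal determinants give an example. We also modify $f$ to a map $\wt f$ that is an isomorphism whenever $R_\M$ is a reflection monoid at all.

We answer the second question for the monoids arising from an irreducible representation of a simple group whose highest weight is a multiple of a fundamental weight. By Theorem \ref{smallest}, \emph{$M(W,\BB)$ has the least order of any real reflection monoid mapping onto $R_\M$, if and only if the group is not of type $G_2$.} This least order can be very large. The symplectic and orthogonal Renner monoids of rank $n$ have order $2^{O(n\log n)}$, while the smallest real reflection monoid mapping onto one has order $2^{n^2+O(n)}$.

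The paper is arranged as follows. Notation and background are in \S\ref{prelim}. In \S\ref{systems} we study systems of subspaces indexed by the faces of a cone, and show that a reflection can only act on a face lattice by transposing two vertices. The two main theorems are proved in \S\ref{renner} and \S\ref{covers}, and \S\ref{examples} has examples and their orders.

\section{Preliminaries from reflection monoids and algebraic monoids}\label{prelim}

Maps act on the right, $\subset$ allows equality, and vector spaces are finite dimensional. Let $V$ be a vector space over a field $\F$, and $ML(V)$ the inverse monoid of linear isomorphisms between its subspaces. A \emph{system} for a group $\Gamma\subset GL(V)$ is a $\Gamma$-invariant collection $\cS$ of subspaces that contains $V$ and is closed under intersection. The restrictions $g_X$, for $g\in\Gamma$ and $X\in\cS$, form a submonoid $M(\Gamma,\cS)\subset ML(V)$, with product $g_Xh_Y=(gh)_{X\cap Yg^{-1}}$. Its units are $\Gamma$ and its idempotents are the partial identities $\ve_X$. If $\Gamma_X$ is the pointwise stabilizer of $X$, then by \cite[\S3]{EF07},
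\begin{equation}\label{order}
|M(\Gamma,\cS)|=\sum_{X\in\cS}[\Gamma:\Gamma_X].
\end{equation}

A \emph{pseudo-reflection} is a $t\in GL(V)$ whose fixed space is a hyperplane $H_t$. Let $\beta_t$ span the image of $t-1$. If $x\notin H_t$ then $xt-x$ is a non-zero multiple of $\beta_t$, so for any subspace $X$,
\begin{equation}\label{stable}
Xt=X\iff X\subset H_t\ \text{ or }\ \beta_t\in X.
\end{equation}
A \emph{reflection} is a semisimple pseudo-reflection of finite order, and $M(\Gamma,\cS)$ is a \emph{reflection monoid} when $\Gamma$ is generated by a (possibly empty) set of reflections. For finite real reflection groups we follow \cite{Humphreys}. In particular, each $\Gamma_X$ is then generated by the reflections it contains.

Now let $\M$ be a connected reductive monoid over an algebraically closed field $\K$, with maximal torus $T$, Weyl group $W=N(T)/T$ and Renner monoid $R_\M=\ov{N(T)}/T$. Give $U=\XX(T)\otimes\R$ a $W$-invariant inner product. The characters of $\ov T$ generate a $W$-invariant rational polyhedral cone $\sigma$ spanning $U$. Write $\FF(\sigma)$ for its face lattice and $\ov\tau$ for the span of a face $\tau$. Thus $\tau=\sigma\cap\ov\tau$, and $\ov\tau$ is the intersection of the spans of the facets containing $\tau$.

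We need three standard facts \cite{Putcha,Renner05,Solomon}. First, $R_\M=EW$ is an inverse monoid, where $E$ is the lattice of idempotents of $\ov T$. Second, there is a $W$-equivariant lattice isomorphism $\FF(\sigma)\to E$, $\tau\mapsto e_\tau$, and the characters of the torus $e_\tau T$ span $\ov\tau$. Third, for $e\in E$ the units of $e\M e$ form a connected reductive group with maximal torus $eT$.

\begin{proposition}\label{cone}
$R_\M$ is isomorphic to the monoid $R(W,\sigma)$ of restrictions $w_\tau$ of the elements $w\in W$ to the faces $\tau\in\FF(\sigma)$.
\end{proposition}

\begin{proof}
It suffices to show, for $e=e_\tau$ and $w=nT$, that $ew=e$ exactly when $w$ fixes $\tau$ pointwise. Either condition makes $n$ commute with $e$, so that $en$ is a unit of $e\M e$. The first then says that $en\in eT$, and the second that $en$ centralizes $eT$. A maximal torus of a connected reductive group is its own centralizer.
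\end{proof}

If $\M$ has a zero then $\sigma$ is \emph{pointed}, meaning that $\sigma\cap-\sigma=0$. In general let $\sigma_0=\sigma\cap-\sigma$ and $\sigma_1=\sigma\cap\sigma_0^\perp$, so that $\sigma=\sigma_0+\sigma_1$ with $\sigma_1$ pointed. By (\ref{stable}) each root lies in $\sigma_0$ or $\sigma_0^\perp$. This gives decompositions
\begin{equation}\label{split}
W=W_0\times W_1,\qquad R_\M\cong W_0\times R(W_1,\sigma_1).
\end{equation}

A pointed cone is the cone on a convex polytope, and we use the language of the polytope: rays are \emph{vertices}, two dimensional faces are \emph{edges}, and a face is determined by its vertices. An element of $W$ stabilizing a ray fixes it pointwise. Hence if $\Omega$ is the set of vertices of $\sigma_1$, then $W_1$ is a subgroup of the symmetric group $\Sym_\Omega$, and $R(W_1,\sigma_1)$ is the monoid of its restrictions to the vertex sets of faces. The elements of $\Omega$ correspond to the atoms of $E$.

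\section{Systems of subspaces for face lattices}\label{systems}

In this section $\sigma$ is pointed. A \emph{model} for $(W,\sigma)$ consists of a group $\Gamma\subset GL(V)$, a surjective homomorphism $\Gamma\to W$, written $g\mapsto\hat g$, and subspaces $X_\tau\subset V$ for $\tau\in\FF(\sigma)$, such that
\[
X_\mu\subset X_\tau\iff\mu\subset\tau,\qquad\text{and}\qquad X_\tau g=X_{\tau\hat g}.
\]
The first half of the next lemma is Everitt and Fountain's construction of $f$, with only its essential ingredients retained.

\begin{lemma}\label{models}
$(1)$. Given a model, let $\cS$ be the system generated by the $X_\tau$. Then $g\mapsto\hat g$ extends to a surjective homomorphism $M(\Gamma,\cS)\to R(W,\sigma)$ sending $\ve_{X_\tau}$ to $\ve_\tau$.

\noindent$(2)$. Any surjective homomorphism $\phi:M(\Gamma,\cS)\to R(W,\sigma)$ gives a model with $\hat g=g\phi$, $X_\tau\in\cS$ and $\ve_{X_\tau}\phi=\ve_\tau$.
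\end{lemma}

\begin{proof}
(1). If $X=\bigcap X_{\tau_j}$, then $\tau(X)=\bigcap\tau_j$ is the largest face $\tau$ with $X_\tau\subset X$. So $\tau(X)$ depends only on $X$, and it respects intersections and the group actions. If $g$ fixes $X$ pointwise then $\hat g$ fixes every vertex of $\tau(X)$. Thus $g_X\mapsto\hat g_{\tau(X)}$ is a well defined surjective homomorphism.

(2). Units map to units, and if $(\ve_Xg)\phi$ is a unit then $\ve_X\phi=1$. Hence $\Gamma\phi=W$. If $a\phi$ is idempotent then it equals $(aa^{-1})\phi$. The $X\in\cS$ with $\ve_X\phi=\ve_\tau$ therefore form a non-empty family, closed under intersection, and we let $X_\tau$ be its least member. This choice is equivariant. If $\mu\subset\tau$ then $\ve_{X_\mu\cap X_\tau}\phi=\ve_\mu$, so $X_\mu\subset X_\tau$, and the converse follows on applying $\phi$.
\end{proof}

The model $\Gamma=W$, $X_\tau=\ov\tau$ gives the map $f:M(W,\BB)\to R(W,\sigma)$ of the Introduction. Its system $\BB$ consists of the intersections of spans of facets.

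Call an injective map $\tau\mapsto X_\tau$ a \emph{copy of $\FF(\sigma)$ in $V$} if $X_{\mu\cap\tau}=X_\mu\cap X_\tau$ for all $\mu,\tau$. To study copies we use three properties of polytopes \cite[Lectures 2--3]{Ziegler}. A ridge lies in exactly two facets, which are then called adjacent. Any two facets are joined by a chain of adjacent facets. A vertex that does not maximize a linear function has a neighbour with a larger value.

\begin{lemma}\label{pyramid}
In a copy of $\FF(\sigma)$, suppose that $X_\mu$ is a hyperplane of $X_\tau$. Then exactly one vertex of $\tau$ lies outside $\mu$.
\end{lemma}

\begin{proof}
Suppose there are two, and take a linear function that is non-negative on the polytope $\tau$ and vanishes exactly on $\mu$. Either the face on which it is maximal contains an edge, or one of our two vertices has a neighbour with a larger value. In both cases $\tau$ has an edge $\eta$ with no vertex in $\mu$. Then $X_0=X_\eta\cap X_\mu$ has codimension at most one in $X_\eta$. But $X_0\subsetneq X_u\subsetneq X_\eta$ for a vertex $u$ of $\eta$.
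\end{proof}

The $B_2$ example of \cite[\S4.2]{EF07} is handled there by showing that certain symmetries of a square cannot be induced by reflections. Here is the general phenomenon.

\begin{theorem}\label{transposition}
Let $t$ be a pseudo-reflection, over any field, that permutes the subspaces in a copy of $\FF(\sigma)$. Then $t$ acts on the vertices as the identity or as a transposition.
\end{theorem}

\begin{proof}
The map $t$ induces an automorphism of $\FF(\sigma)$. Call $\tau$ \emph{unstable} if $\tau t\ne\tau$. For such a face,
\[
X_\tau\cap H_t\subset X_\tau\cap X_\tau t=X_{\tau\cap\tau t}\subsetneq X_\tau,
\]
so $X_{\tau\cap\tau t}=X_\tau\cap H_t$ is a hyperplane of $X_\tau$. By Lemma \ref{pyramid},
\begin{quote}
$(*)$ an unstable face $\tau$ has exactly one vertex that is moved by $t$, and its other vertices are those of $\tau\cap\tau t$, which is a facet of $\tau$.
\end{quote}

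Suppose that $t$ moves a vertex $a$, and so also $b=at$. Let $\nu$ be the smallest face containing $a$ and $b$. As $X_a\not\subset H_t$ we have $\beta_t\in X_a+X_b\subset X_\nu$, so $\nu t=\nu$.

Let $\mathcal C$ be the set of facets of $\nu$ that contain $a$ or $b$. None of them contains both, so all are unstable. Suppose that $a\in\tau\in\mathcal C$, and that $\tau'$ is an adjacent facet of $\nu$ not containing $a$. By $(*)$ the ridge $\tau\cap\tau'$ is $\tau\cap\tau t$. As a ridge lies in only two facets, $\tau'=\tau t$, and this contains $b$. The same argument, with $t^{-1}$ for $t$, applies when $b\in\tau$. Thus $\mathcal C$ is closed under adjacency, and so consists of all the facets of $\nu$.

By $(*)$, it follows that $a$ and $b$ are the only moved vertices in $\nu$. By (\ref{stable}), it also follows that $\beta_t\notin X_\tau$ for every facet $\tau$ of $\nu$. The faces $\tau$ with $\beta_t\in X_\tau$ are closed under intersection, so $\nu$ is the least of them. In particular $\nu$ does not depend on the choice of $a$, and contains every moved vertex.
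\end{proof}

\section{Renner monoids and reflection monoids}\label{renner}

Let $\M$ be any connected reductive monoid, with $W_0,W_1,\sigma_1$ as in (\ref{split}). Let $\Omega_1,\ldots,\Omega_m$ be the $W$-orbits on $\Omega$, with sizes $\nn=(n_1,\ldots,n_m)$, and represent each vertex by the unit vector on its ray. We need two constructions.

The first adds to $U$ one trivial summand for each orbit. Let $\mathbf e_1,\ldots,\mathbf e_m$ be a basis of $\R^m$, put $\wt u=u+\mathbf e_i$ for $u\in\Omega_i$, and let $\wt U\subset U\oplus\R^m$ be the span of these vectors. Then $W_1$ acts faithfully on $\wt U$, with its reflections acting as reflections. For a face $\tau$ of $\sigma_1$, let $X_\tau$ be the span of the $\wt u$ with $u\in\tau$. It projects onto $\ov\tau$, so we have a model for $(W_1,\sigma_1)$. If $\wt\BB$ is the system it generates, then Lemma \ref{models} gives a surjective homomorphism
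\[
\wt f:W_0\times M(W_1,\wt\BB)\to R_\M,
\]
whose domain is a real reflection monoid in $\sigma_0\oplus\wt U$.

For the second, let $\LL$ be a collection of subsets of $\{1,\ldots,m\}$ that contains the whole set and is closed under intersection, and define
\[
\II(\nn,\LL)=\bigl\{(a_1,\ldots,a_m)\in\II_{n_1}\times\cdots\times\II_{n_m}\ \bigm|\ \{i\mid a_i\text{ is a unit}\}\in\LL\bigr\}.
\]
This is a real reflection monoid, given by $\Sym_{n_1}\times\cdots\times\Sym_{n_m}$ and a system of coordinate subspaces in $\R^{n_1+\cdots+n_m}$.

\begin{theorem}\label{classification}
For a connected reductive monoid $\M$ the following are equivalent:
\begin{enumerate}
\item[$(1)$.] $R_\M$ is isomorphic to a real reflection monoid;
\item[$(2)$.] over some field there is a monoid $M(\Gamma,\cS)$, with $\Gamma$ generated by pseudo-reflections, and a surjective homomorphism $M(\Gamma,\cS)\to R_\M$ that is injective on idempotents;
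\item[$(3)$.] every reflection in $W$ moves at most two elements of $\Omega$;
\item[$(4)$.] $W_1=\Sym_{\Omega_1}\times\cdots\times\Sym_{\Omega_m}$;
\item[$(5)$.] $\wt f$ is an isomorphism;
\item[$(6)$.] $R_\M\cong W_0\times\II(\nn,\LL)$ for some $\LL$.
\end{enumerate}
When they hold, put $z_i=\sum_{u\in\Omega_i}u$. Then $\LL$ can be taken to consist of the sets $\{i\mid z_i\in\kappa\}$, for $\kappa$ a face of the cone generated by $z_1,\ldots,z_m$, and
\[
|R_\M|=|W_0|\sum_{I\in\LL}\ \prod_{i\in I}n_i!\ \prod_{i\notin I}\ \sum_{j=0}^{n_i-1}\binom{n_i}{j}^2j!.
\]
\end{theorem}

By (2), being a reflection monoid over some field is the same for $R_\M$ as being one over $\R$.

\begin{proof}
Each of (5) and (6) implies (1), which implies (2). A permutation group generated by transpositions is the product of the symmetric groups on its orbits, so (3) implies (4).

Assume (2), and compose the homomorphism with the projection onto $R(W_1,\sigma_1)$. The result is still injective on idempotents, so by Lemma \ref{models}(2) the system $\cS$ is a copy of $\FF(\sigma_1)$, on which $\Gamma$ acts through its quotient $W_1$. By Theorem \ref{transposition}, $W_1$ is generated by transpositions, giving (4).

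It remains to deduce (3), (5) and (6) from (4). Suppose that $\sum_{u\in\Omega}c_uu=0$, and that $a\ne b$ lie in one orbit. Applying the transposition $(a,b)$ and subtracting gives $(c_a-c_b)(a-b)=0$. Thus the linear relations among the vertices are precisely those of the form
\begin{equation}\label{relations}
\sum_ic_i\sum_{u\in\Omega_i}u=0,\qquad\text{where }\sum_ic_iz_i=0.
\end{equation}
In a relation among the $\wt u$ we also have $n_ic_i=0$ for all $i$, so the $\wt u$ are a basis of $\wt U$. The $X_\tau$ are then coordinate subspaces, and $M(W_1,\wt\BB)$ is the monoid of restrictions of $W_1$ to the vertex sets of faces. This is (5). A reflection that permutes a basis of a real vector space is a transposition, and $W_0$ acts trivially on $\Omega$, so we have (3).

A set $A\subset\Omega$ is the vertex set of a face exactly when it is the zero set of a function $h:\Omega\to\R_{\ge0}$ that extends to a linear function. By (\ref{relations}), $h$ extends if and only if there is a linear function $\ell$ with $\ell(z_i)=\sum_{u\in\Omega_i}h(u)$ for all $i$. Subject to having zero set $A$, this sum is zero when $\Omega_i\subset A$, and can be any positive number otherwise. Hence $A$ is the vertex set of a face if and only if $\{i\mid\Omega_i\subset A\}\in\LL$, for the $\LL$ of the statement. The restrictions of $W_1$ to these sets form $\II(\nn,\LL)$, which is (6). The order follows because $\II_n$ has $\binom nj^2j!$ elements with a domain of size $j$.
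\end{proof}

Replacing the point $z_i$ by the simplex $\Omega_i$ is the operation known in polytope theory as iterated one-point suspension; see \cite{JL}.

\begin{corollary}\label{typeA}
Suppose that $\M$ has a zero and $R_\M$ is a reflection monoid. Then every irreducible factor of $W$ has type $A$. If $W$ is transitive on $\Omega$ then $R_\M\cong\II_{|\Omega|}$.
\end{corollary}

\begin{proof}
We have $W=W_1$, and by (3) and (4) this is a product of symmetric groups whose reflections are transpositions. If $m=1$ then $\LL=\{\varnothing,\{1\}\}$.
\end{proof}

What simplicial cones detect is the dimension of the space in which $R_\M$ can be realized.

\begin{proposition}\label{dimension}
Let $\M$ have a zero, fix a field, and let $d$ be the least dimension of a space $V$ for which $R_\M$ embeds in $ML(V)$. Then $\dim\sigma\le d\le|\Omega|$. The first inequality is an equality if and only if $\sigma$ is simplicial. The second is an equality if $R_\M$ is a reflection monoid and $W$ fixes no vertex.
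\end{proposition}

\begin{proof}
The action on $\Omega$ gives $d\le|\Omega|$, and $|\Omega|=\dim\sigma$ exactly when $\sigma$ is simplicial. An embedding gives a copy of $\FF(\sigma)$ in $V$, and a maximal chain of faces shows that $\dim V\ge\dim\sigma$. If equality holds then each subspace in the chain is a hyperplane of the next. By Lemma \ref{pyramid} each step adds one vertex, so $|\Omega|=\dim\sigma$.

For the last statement, choose $A,A'\subset\Omega$, each omitting one vertex from every orbit, with $A\cup A'=\Omega$. As $\varnothing\in\LL$, all subsets of $A$ and of $A'$ are faces. Therefore
\[
\dim V\ge\dim X_A+(\dim X_{A'}-\dim X_{A\cap A'})\ge(|\Omega|-m)+m.\qedhere
\]
\end{proof}

In particular $f$ can be injective only if $\sigma$ is simplicial. The argument for this in \cite{EF07} starts from two facets that meet only in $0$. Ours does not need such a pair, which the cone on a square pyramid, for instance, does not have.

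\section{Reflection monoids mapping onto a Renner monoid}\label{covers}

Let $\G$ be a simple algebraic group, and $\rho$ an irreducible representation whose highest weight $\lambda$ is a non-zero multiple of the $k$-th fundamental weight. Let $\M=\ov{\K^*\rho(\G)}$. By Corollary \ref{typeA}, $R_\M$ is not a reflection monoid unless it is a rook monoid.

Here $U=U_0\perp\R\xx_0$, where $U_0$ is the span of the roots and $W$ fixes $\xx_0$. The cone $\sigma$ is generated by the orbit of $v=\lambda+\xx_0$. For a set $J$ of nodes of the Coxeter symbol, let $U_J$ be the span of the simple roots $\alpha_j$ $(j\in J)$, and $W_J$ the group generated by their reflections. By \cite{PR}, the non-zero faces of $\sigma$ are the $W$-translates of the cones $\tau_J$ generated by $vW_J$, where $J$ is empty, or is connected and contains $k$. Moreover $\ov\tau_J=\R v\oplus U_J$.

Fix a finite real reflection monoid $N=M(\Gamma,\cS)$ in $V$, and a surjective homomorphism $N\to R_\M$. Let $\{X_\tau\}$ be the model given by Lemma \ref{models}(2), and give $V$ a $\Gamma$-invariant inner product. Nothing is assumed about the kernel of $\Gamma\to W$, or about the images of the reflections.

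\subsection{Lifting reflections}

If $t\in\Gamma$ is a reflection with $\hat t\ne1$, let $L_t\subset U_0$ be the $(-1)$-eigenspace of the involution $\hat t$. Call a subspace $\Pi\subset U_0$ \emph{basic} if it is spanned by one root, or by two non-orthogonal roots.

\begin{lemma}\label{dictionary}
Let $t$ range over the reflections in $\Gamma$ with $\hat t\ne1$.
\begin{enumerate}
\item[$(1)$.] For any face $\tau$, we have $\beta_t\in X_\tau\iff L_t\subset\ov\tau$, and $\beta_t\perp X_\tau\iff L_t\perp\ov\tau$. If $\tau\hat t=\tau$ then one of these two cases occurs.
\item[$(2)$.] For each basic $\Pi$ there is a subspace $V_\Pi\subset V$, independent of $t$, with $\beta_t\in V_\Pi\iff L_t\subset\Pi$.
\item[$(3)$.] If some root $\alpha$ is neither parallel nor orthogonal to $\alpha\hat t$, then $\hat t$ is a reflection.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). If $\beta_t\in X_\tau$ then by (\ref{stable}), $\hat t$ stabilizes every facet containing $\tau$. It fixes their inward normals, so $L_t\subset\ov\tau$. If $\beta_t\perp X_\tau$ then $\hat t$ fixes every vertex of $\tau$, so $L_t\perp\ov\tau$. If $\tau\hat t=\tau$ then one of these happens, by (\ref{stable}). The two conditions on $L_t$ are mutually exclusive and each implies $\tau\hat t=\tau$, which gives the converses.

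(2). We claim that there are faces $\mu\subset\tau$ with
\begin{equation}\label{section}
\Pi=U_0\cap\ov\tau\cap\ov\mu^\perp.
\end{equation}
Then $V_\Pi=X_\tau\cap X_\mu^\perp$ will do, by (1). After translating by $W$ we have $\Pi=U_K$ with $K$ connected. If $k\in K$, take $\mu=0$ and $\tau=\tau_K$. Otherwise let $k=j_1,\ldots,j_q$ be the shortest path from $k$ to a node adjacent to $K$, and take
\[
\mu=\tau_{\{j_1,\ldots,j_{q-1}\}},\qquad\tau=\tau_{K\cup\{j_1,\ldots,j_q\}}.
\]
Certainly $U_K\perp\ov\mu$. If $\sum c_j\alpha_j\in U_0\cap\ov\tau$ is orthogonal to $v,\alpha_{j_1},\ldots,\alpha_{j_{q-1}}$, then $c_{j_1},\ldots,c_{j_q}$ vanish in turn. This proves (\ref{section}).

(3). Let $\Pi$ be the plane spanned by $\alpha$ and $\alpha\hat t$, with $\mu,\tau$ as in (\ref{section}). Choose $g\in\Gamma$ with $\hat g=s_\alpha$, and put $h=(g^{-1}tg)t$. Then $\hat h=s_\alpha s_{\alpha\hat t}$ is a rotation of $\Pi$ with $\hat h^2\ne1$. It stabilizes $\mu$ and $\tau$, so $h$ stabilizes $V_\Pi$.

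As $\hat h^2$ acts non-trivially on $\ov\tau/\ov\mu$, it moves some face between $\mu$ and $\tau$. Hence $h^2$ is non-trivial on $V_\Pi$. Now $h$ is a product of two reflections, so it rotates a plane containing $\beta_t$ and fixes the orthogonal complement. Since $h^2\ne1$, this plane contains no $h$-invariant line, and so it equals its non-zero invariant subspace $V_\Pi(h-1)$. Thus $\beta_t\in V_\Pi$ and $L_t\subset\Pi$. As $\alpha\notin L_t$, the space $L_t$ is a line.
\end{proof}

Say that $w\in W$ \emph{lifts} if $w=\hat t$ for a reflection $t\in\Gamma$. The elements that lift generate $W$ and are closed under conjugation. We write $-1$ for the antipodal map of $U_0$, and do not distinguish types $B$ and $C$.

\begin{proposition}\label{lifting}
Suppose that $W$ is not of type $G_2$. Then either every reflection of $W$ lifts, or $W=W(B_n)$ with $n\ge3$ odd, and $-1$ and the reflections of the subgroup $W(D_n)$ all lift.
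\end{proposition}

\begin{proof}
Type $A_1$ is trivial. In type $B_2$, a generating set of involutions must meet both classes of reflections.

\emph{Types $A_{n-1}$, $B_n$ and $D_n$, with $n\ge3$.} Regard $W$ as a group of (signed) permutations of $\xx_1,\ldots,\xx_n$. Suppose that the permutation underlying some $\hat t$ moves $i$ and fixes $j$. Then Lemma \ref{dictionary}(3), with $\alpha=\xx_i-\xx_j$, shows that $\hat t$ is a reflection.

Some $\hat t$ has an odd underlying permutation. If this has no fixed point then $n\ge6$, and after conjugating we have $L_t=U_K$ with $K=\{1,3,\ldots,n-1\}$. (In type $D$ we may have to swap the labels of the end nodes $n-1$ and $n$.) Let $J$ consist of $k$ and its neighbours in $K$, except that $J=\{n-3,\ldots,n\}$ when $k=n$ in type $D$. Then one or two of the roots $\alpha_j$ $(j\in K)$ lie in $\ov\tau_J$, and the rest are orthogonal to it. So $\hat t$ stabilizes $\tau_J$, and as $|K|\ge3$ this contradicts Lemma \ref{dictionary}(1). Thus $\hat t$ is a reflection, and the reflections in all the roots of the form $\xx_i\pm\xx_j$ lift. This finishes types $A$ and $D$.

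In type $B$, some $\hat t$ has an odd number of minus signs. Being an involution, it negates some $\xx_j$. If its underlying permutation were non-trivial then, as above, $\hat t$ would be a reflection, which is impossible. So $\hat t$ is diagonal, and negates the $\xx_i$ for $i$ in a set $I$ of odd size. We are done if $|I|$ is $1$ or $n$. Otherwise take $i\in I$ and $j\notin I$, let $\Pi$ be the basic plane spanned by $\xx_i,\xx_j$, and let $t'$ lift the reflection in $\xx_i-\xx_j$. Then $tt't$ lifts the reflection in $\xx_i+\xx_j$, so $\beta_{t'}$ and $\beta_{t'}t$ are distinct vectors of $V_\Pi$. Their difference is a multiple of $\beta_t$. Hence $L_t\subset\Pi$, contradicting $|I|\ge3$.

\emph{Type $F_4$.} The twelve lines spanned by the roots of a given length form three orthogonal frames, and lines from different frames are never orthogonal. A reflection in a root of this length transposes two frames, and the other reflections stabilize all three. So some $\hat t$ moves a frame. By Lemma \ref{dictionary}(3) it is a reflection, necessarily in a root of the given length.

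\emph{Types $E_6,E_7,E_8$.} The non-abelian composition factor of $W$ is $PSU_4(2)$, $Sp_6(2)$ or $\Omega_8^+(2)$, and it occurs in no other irreducible finite real reflection group. So $\Gamma$ has an irreducible factor of the same type as $W$, with non-abelian image. The reflections of this factor map onto a class of non-central involutions of size at most $36$, $63$ or $120$ respectively. By the tables in \cite{Carter}, the only such classes are the reflections and, for $E_7$ and $E_8$, their negatives. But $-s_\gamma$ is excluded by Lemma \ref{dictionary}(3), on taking $\alpha$ at an angle of $\pi/3$ to $\gamma$.
\end{proof}

\subsection{The least order}

\begin{theorem}\label{smallest}
Let $\M=\ov{\K^*\rho(\G)}$, with $\G$ simple and $\rho$ irreducible of highest weight a non-zero multiple of a fundamental weight. Then $M(W,\BB)$ has the least order of any real reflection monoid having $R_\M$ as a homomorphic image, if and only if $\G$ is not of type $G_2$.
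\end{theorem}

\begin{proof}
A smaller monoid in type $G_2$ is given in \S\ref{hexagons}. In the other types we must show that $|N|\ge|M(W,\BB)|$, and may assume that $N$ is finite. Let $W'=W$ if every reflection lifts, and $W'=W(D_n)$ in the remaining case of Proposition \ref{lifting}.

Choose lifts $t_i$ of the simple reflections $s_i$ of $W'$, and let $\Gamma'$ be the group they generate. Suppose that two distinct reflections in $\langle t_i,t_j\rangle$, where $i\ne j$, have the same image $s_\gamma$. Then $V_{\R\gamma}$ contains the plane spanned by $\beta_{t_i}$ and $\beta_{t_j}$, and Lemma \ref{dictionary}(2) gives the contradiction $s_i=s_\gamma=s_j$. So $t_it_j$ has the same order $m_{ij}$ as $s_is_j$, and $\Gamma'\to W'$ is an isomorphism.

As $m_{ij}\le4$ and the symbol is a tree, the $\beta_{t_i}$ can be scaled to have the same inner products as the simple roots of $W'$. We may therefore identify their span with $U_0$, and $\Gamma'$ fixes its orthogonal complement in $V$ pointwise. For a facet $\tau$, the hyperplane $\ov\tau\cap U_0$ of $U_0$ is spanned by roots of $W'$. (When $W'\ne W$, its roots form a system of type $A_{n-1}$ or $B_{n-1}$, and $n\ge3$.) By Lemma \ref{dictionary}(1), $X_\tau$ contains these roots of $W'$ and no others, so
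\begin{equation}\label{directions}
X_\tau\cap U_0=\ov\tau\cap U_0\qquad\text{for every facet }\tau.
\end{equation}
Let $\cS'\subset\cS$ be the system generated by these $X_\tau$, and write $X_v$ for the subspace attached to the ray through $v$.

\emph{The case $W'=W$.} By Lemma \ref{dictionary}(1), $X_v$ is orthogonal to $\alpha_j$ exactly when $j\ne k$. So it contains a vector $\lambda+z$ with $z\perp U_0$. If $\tau$ is a facet containing $v$ then $\lambda\notin\ov\tau$, because $\xx_0$ is interior to $\sigma$. Hence $z\ne0$, by (\ref{directions}). Identify the $\Gamma'$-invariant space $Y=U_0\oplus\R z$ with $U$ by sending $z$ to $\xx_0$. For each facet $\tau$, the space $X_\tau\cap Y$ contains the vertices of $\tau$ but not all of $U_0$, and so equals $\ov\tau$. Thus restriction to $Y$ maps the submonoid $M(\Gamma',\cS')\subset N$ onto $M(W,\BB)$.

\emph{The case $W'\ne W$.} Here $W=W'\times\{\pm1\}$. Let $\chi:W\to\{\pm1\}$ be the character with kernel $W'$, let $t_0$ lift $-1$, and put $\beta=\beta_{t_0}$. Both $t_i$ and $t_0t_it_0$ lift $s_i$. If $\beta_{t_i}t_0\ne\beta_{t_i}$ we would get $\beta\in V_\Pi$ for the line $\Pi=L_{t_i}$, whereas $L_{t_0}=U_0$. So $\beta\perp U_0$, and $\Gamma''=\Gamma'\times\langle t_0\rangle$ maps isomorphically onto $W$. Let $Y=U_0\oplus\R\beta$. The element $w^*\in\Gamma''$ over $w$ acts as $\chi(w)w$ on $U_0$, as $\chi(w)$ on $\beta$, and trivially on $Y^\perp$.

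By Lemma \ref{dictionary}(1) there is an $x\in X_v$ whose component along $\beta$ is $\beta$. Averaging $\chi(w)xw^*$ over the stabilizer of $\lambda$ gives a vector $c\lambda+\beta+z\in X_v$ with $z\in Y^\perp$. It follows that
\[
c\lambda w+\beta+\chi(w)z\in X_\tau\qquad\text{whenever }vw\in\tau.
\]
If $k<n$ then $\chi$ is non-trivial on the stabilizer, so $z=0$. If $k=n$ then $\sigma$ is the cone on a cube, and $\chi(w)$ takes both values on the vertices $vw$ of each facet $\tau$. Subtracting and using (\ref{directions}) gives $z\in X_\tau$. Either way, $c\lambda w+\beta\in X_\tau$ for each vertex $vw$ of a facet $\tau$. By Lemma \ref{dictionary}(1) we have $\beta\notin X_\tau$, so $c\ne0$. Identifying $Y$ with $U$ by sending $\beta/c$ to $\xx_0$, we again get $X_\tau\cap Y=\ov\tau$.

This time restriction to $Y$ maps $M(\Gamma'',\cS')\subset N$ onto $M(W^*,\BB)$, where $W^*=W'\times\langle s_{\xx_0}\rangle$. It remains to compare the orders of $M(W^*,\BB)$ and $M(W,\BB)$. Scale so that $\lambda=\xx_1+\cdots+\xx_k$, and let $x_0,\ldots,x_n$ be the coordinates on $U$. The spans of the facets are the hyperplanes
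\[
x_i=\pm x_0\quad(\text{if }k>1),\qquad\qquad\pm x_1\pm\cdots\pm x_n=kx_0\quad(\text{if }k<n).
\]
For $B\in\BB$ let $d(B)=[W':W'_B]$. Pointwise stabilizers are generated by reflections, so $[W:W_B]$ is $d(B)$ if one of $x_1,\ldots,x_n$ vanishes on $B$, and $2d(B)$ otherwise. Likewise $[W^*:W^*_B]$ is $d(B)$ if $x_0$ vanishes on $B$, and $2d(B)$ otherwise. By (\ref{order}),
\begin{equation}\label{difference}
|M(W^*,\BB)|-|M(W,\BB)|=\sum_{B\in\BB_1}d(B)-\sum_{B\in\BB_0}d(B).
\end{equation}
Here $\BB_0$ consists of the $B$ on which $x_0$ is the only vanishing coordinate, and $\BB_1$ of those on which some coordinate vanishes but $x_0$ does not.

Any $B\in\BB_0$ is an intersection of hyperplanes of the second kind only. These are permuted by the linear involution $\theta$ that interchanges $kx_0$ and $x_1$. So $B\theta\in\BB_1$, with $x_1$ its only vanishing coordinate. A reflecting hyperplane $x_i=\pm x_j$ of $W'$ that contains $B\theta$ must then have $i,j\ge2$, and so contains $B$. Thus $W'_{B\theta}\subset W'_B$ and $d(B\theta)\ge d(B)$, and (\ref{difference}) is non-negative.
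\end{proof}

The proof gives more outside types $G_2$ and $B_n$ with $n$ odd. There, every finite real reflection monoid mapping onto $R_\M$ has a submonoid mapping onto $M(W,\BB)$, so that the smallest one is unique up to isomorphism.

\section{Examples}\label{examples}

\subsection{Determinantal monoids}

Take positive integers $n_1,\ldots,n_m$ and non-zero vectors $z_1,\ldots,z_m\in\mathbb Z^d$ that generate a pointed cone. Let $Z\subset\K^m$ be the closure of the torus $\{(y^{z_1},\ldots,y^{z_m})\mid y\in(\K^*)^d\}$, and put
\[
\M_Z=\{(A_1,\ldots,A_m)\in\mathrm M_{n_1}\times\cdots\times\mathrm M_{n_m}\mid(\det A_1,\ldots,\det A_m)\in Z\}.
\]
The determinant map is flat with irreducible fibres, so $\M_Z$ is irreducible. Its unit group has $\prod SL_{n_i}$ as a normal subgroup with quotient a torus, so it is reductive.

\begin{proposition}
A Renner monoid is a reflection monoid if and only if it is isomorphic to the Renner monoid of some $\G_0\times\M_Z$, with $\G_0$ a connected reductive group.
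\end{proposition}

\begin{proof}
The cone of $\M_Z$ is generated by the diagonal entries $\chi_{ij}$ of the $A_i$, which are permuted by the Weyl group $\prod\Sym_{n_i}$. The relations among them are the $\sum_ic_i\sum_j\chi_{ij}=0$ with $\sum c_iz_i=0$. These are the relations (\ref{relations}), so the last paragraph of the proof of Theorem \ref{classification} identifies the Renner monoid with $\II(\nn,\LL)$. Conversely, the $z_i$ of Theorem \ref{classification} span rational rays, and can be rescaled to be integral without changing $\LL$. Take $\G_0$ to have Weyl group $W_0$.
\end{proof}

Suppose for instance that $m\ge2$, all $n_i\ge2$, and $\M_Z$ is defined by $\det A_1=\cdots=\det A_m$. The cone has $\sum n_i$ vertices and dimension $\sum n_i-m+1$, so $f$ is not injective. Nevertheless the Renner monoid is a reflection monoid, of order
\[
\prod_in_i!+\prod_i(|\II_{n_i}|-n_i!).
\]
By Proposition \ref{dimension}, the least dimension in which it can be realized is $\sum n_i$. When $m=n_1=n_2=2$ the order is $29$, and $\sigma$ is the cone on a square, just as in the $B_2$ example of \cite{EF07}. The difference is that here $W$ contains only the reflections in the diagonals.

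\subsection{Two hexagons}\label{hexagons}

Let $\sigma$ be the cone on a regular hexagon. Then $\BB$ consists of $U$, $0$, six planes and fifteen lines. Six of the lines pass through the vertices, six through the other points where extended sides cross, and three are the directions of the sides.

For either fundamental weight of $G_2$ we have $|W|=12$, and each line is fixed by one reflection. By (\ref{order}),
\[
|M(W,\BB)|=12+6\cdot12+15\cdot6+1=175.
\]
Now let $\Gamma=\Sym_3\times\Sym_2$ act on $\R^4$ by permuting $\xx_1,\xx_2,\xx_3$ and negating $\xx_4$. Put $a_i=\xx_i+\xx_4$ and $b_i=\xx_i-\xx_4$. The reflection group $\Gamma$ acts as the full symmetry group of the skew hexagon $a_1b_2a_3b_1a_2b_3$, and the spans of the faces of this hexagon form a model. The only further intersections are the three lines $\R(\xx_i+\xx_j)$, $1\le i<j\le3$, each with pointwise stabilizer of order $4$. Lemma \ref{models} gives a real reflection monoid of order
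\[
12+6\cdot12+6\cdot6+3\cdot3+1=130
\]
mapping onto $R_\M$. This completes the proof of Theorem \ref{smallest}.

The condition on the highest weight cannot be dropped either. For the adjoint representation of type $A_2$ the vertices are the six roots, $|W|=6$, and
\[
|M(W,\BB)|=6+6\cdot6+6\cdot6+6\cdot3+3\cdot6+1=115.
\]
Another model is obtained by sending the vertex $vw$ to $\alpha_2w+\xx_0$, and each face to the span of its vertices. The sides become three alternate sides and the three diameters of the root hexagon. Three of the crossing points merge at the centre, and the order drops to $115-9+1=107$. We do not know the least order for a general highest weight.

\subsection{The symplectic and orthogonal monoids}

Let $\G$ have type $B_n$, $C_n$ or $D_n$, and $\lambda=\xx_1$. Then $\sigma$ is the cone on a cross-polytope, so $|R_\M|\le(3^n+1)2^nn!$.

We use a theorem of Kahn, Koml\'os and Szemer\'edi \cite[Corollary 4]{KKS}, which sharpens one of Odlyzko \cite{Odlyzko}. It gives an integer $C\ge1$ with the following property. Choose $d-C$ vectors independently and uniformly from $\{\pm1\}^d$. Then with probability tending to $1$ as $d\to\infty$, the only elements of $\{\pm1\}^d$ in their span are these vectors and their negatives. The idea of counting intersections of hyperplanes with such a result is due to Zuev \cite{Zuev}.

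\begin{proposition}
The least order of a real reflection monoid mapping onto $R_\M$ is $2^{n^2+O(n)}$.
\end{proposition}

\begin{proof}
By Theorem \ref{smallest} this least order is $|M(W,\BB)|$. The members of $\BB$ are the orthogonal complements of the subsets of $Q=\{\xx_0\pm\xx_1\pm\cdots\pm\xx_n\}$. Subsets of size at most $n+1$ suffice, so
\[
|M(W,\BB)|\le|W||\BB|\le2^nn!\,(n+2)\frac{2^{n(n+1)}}{(n+1)!}\le2^{n^2+2n+1}.
\]

For the lower bound let $p=n+1-C$. Call a set $P\subset Q$ of size $p$ \emph{good} if its span contains no other element of $Q$, and any two of its elements differ in at least three coordinates. For $p$ random elements of $Q$ the second condition fails with probability $O(n^42^{-n})$. So there are $(1-o(1))2^{np}/p!$ good sets, and their complements $P^\perp\in\BB$ are distinct.

A reflection of $W$ fixing $P^\perp$ pointwise has its root in the span of $P$. If $P$ is good, this reflection would permute $P$ non-trivially, which is impossible since it changes at most two coordinates of any vector. Each good set therefore contributes $|W|\ge p!$ to (\ref{order}), and $|M(W,\BB)|\ge(1-o(1))2^{np}$.
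\end{proof}

\end{document}
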